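\documentclass{article}
\usepackage[a4paper, left=3cm, right=3cm, top=3cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title{Connectedness of random attractors without pullback continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Scheutzow and Vorkastner proved that a random pullback attractor on a connected Polish space is connected if the solutions depend continuously on the initial time. We determine what happens under the usual assumption, continuity in the final time. For a white noise system, the pullback attractor is connected as soon as each one-point motion has almost surely continuous paths. This statement and theirs are special cases of a theorem on arbitrary Polish spaces, according to which every component of the state space contains exactly one component of the attractor. The white noise result is sharp in three respects. The attractor can consist of two points if independence is relaxed to dependence of arbitrarily short range, if each path may jump once, or if attraction holds only in probability. In particular, pullback attractors of continuous random dynamical systems on connected spaces need not be connected. Under stronger continuity assumptions and injectivity on the attractor, we also show that the attractor has the shape of the state space.
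\end{abstract}

\section{Introduction}

Whether a random attractor inherits connectedness from the state space is a question as old as the notion itself. Crauel and Flandoli \cite[Proposition 3.13]{CF} asserted that it does, on every connected Polish space, for pullback attractors of bounded sets. Gobbino and Sardella \cite{GS} found a deterministic counterexample in discrete time, and they proved connectedness for deterministic semigroups with continuous trajectories. For random systems there are two positive results. Crauel \cite[Proposition 3.7]{C01} treats spaces in which each compact set lies in a connected compact set, such as Banach spaces. Scheutzow and Vorkastner \cite[Theorem 3.4]{SV} treat all connected Polish spaces, but assume \emph{pullback continuity}: $t\mapsto\varphi_t(\theta_{-t}\omega,x)$ is continuous for all $\omega$ and $x$. We know of no later improvement.

Pullback continuity concerns the initial time. The standard definition of a continuous random dynamical system \cite{A} concerns the trajectories $t\mapsto\varphi_t(\omega,x)$. For a deterministic semigroup there is no difference. The direct analogue of the theorem of Gobbino and Sardella would say that the pullback attractor of every continuous random dynamical system on a connected Polish space is connected. Our purpose is to settle this statement. It is true for white noise systems and false in general.

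In Section \ref{sec:pullback}, we replace pullback continuity by a weaker condition and drop the assumption that the state space is connected. We prove that intersection with the attractor is almost surely a bijection from the components of the state space to the components of the attractor (Theorem \ref{thm:components}). This contains the theorem of \cite{SV}.

In Section \ref{sec:white}, we verify the weaker condition for every white noise system whose one-point motions are almost surely continuous, and for every system of surjective maps with continuous trajectories. This gives our main result, Theorem \ref{thm:main}. In these two cases nothing beyond measurability is assumed about the dependence on the initial time. The key step is to cover the time axis by overlapping intervals on each of which a freshly started trajectory stays close to its starting point.

Section \ref{sec:shape} goes beyond connectedness. The inclusion of the global attractor of a continuous deterministic semiflow into the state space is a shape equivalence, by a theorem of Kapitanski and Rodnianski \cite{KR}; see Gobbino \cite{G} for \v Cech cohomology. We prove a random version for systems which are injective on the attractor. Unlike in the deterministic case, injectivity cannot be omitted.

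The last two sections show that no hypothesis of the white noise result can be dropped. In Section \ref{sec:dependent}, we construct a continuous random dynamical system on a closed connected subset of the plane whose pullback attractor consists of two points and attracts all bounded sets. The range of dependence of this system is arbitrarily short, and a limiting case is a white noise system with jumps. Section \ref{sec:weak} concerns weak attractors, which are known from \cite[Example 4.1]{SV} to be disconnected in some cases. That example is built from phases of fixed length, so it leaves the white noise case open. We give a jointly continuous system driven by one Brownian motion whose weak attractor consists of two points.

\section{Notation and preliminaries}

Throughout, $(X,d)$ is a complete separable metric space and $B(x,\varepsilon)$ denotes an open ball. We write $C_\varepsilon(x)$ for the connected component of $B(x,\varepsilon)$ which contains $x$. A set is \emph{clopen} if it is closed and open.

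Our setting is that of \cite{SV}. We fix a probability space $(\Omega,\F,\PP)$ with a jointly measurable group $(\theta_t)_{t\in\R}$ of measure preserving maps. The completion of $\F$ is $\bar\F$, and \emph{almost surely} means outside a set of measure zero. A \emph{random dynamical system (RDS)} is a jointly measurable map $\varphi:\R_+\times\Omega\times X\to X$, continuous in the last variable, with $\varphi_0(\omega,x)=x$ and $\varphi_{s+t}(\omega,x)=\varphi_t(\theta_s\omega,\varphi_s(\omega,x))$ for all arguments. Suppressing $\omega$, we put
\[
\phi_{s,t}:=\varphi_{t-s}(\theta_s\omega,\cdot)\quad(s\le t),\qquad
H_t:=\phi_{-t,0}=\varphi_t(\theta_{-t}\omega,\cdot)\quad(t\ge0).
\]
Thus $\phi_{t,u}\circ\phi_{s,t}=\phi_{s,u}$. The RDS is called
\begin{itemize}
\item \emph{continuous} if $(t,x)\mapsto\varphi_t(\omega,x)$ is continuous for every $\omega$,
\item \emph{pullback continuous} if $t\mapsto H_t(x)$ is continuous for every $\omega$ and $x$,
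\item \emph{jointly continuous} if $(s,t,x)\mapsto\phi_{s,t}(x)$ is continuous for every $\omega$.
\end{itemize}
Let $\F_{\le r}$ be the $\sigma$-algebra generated by all $\phi_{s,t}(x)$ with $s\le t\le r$, and $\F_{\ge r}$ the one generated by those with $r\le s\le t$. We speak of a \emph{white noise RDS} if $\F_{\le r}$ and $\F_{\ge r}$ are independent for one, and hence every, $r$. This is implied by the usual definition \cite{FGS}.

\begin{definition}
Let $A(\omega)$, $\omega\in\Omega$, be non-empty, almost surely compact subsets of $X$ such that $\omega\mapsto d(x,A(\omega))$ is measurable for each $x$. We call $A$ a \emph{pullback attractor} if
\begin{enumerate}
\item[(i)] $\varphi_t(\omega,A(\omega))=A(\theta_t\omega)$ almost surely, for each $t\ge0$,
\item[(ii)] $\sup_{x\in K}d(H_t(x),A(\omega))\to0$ almost surely as $t\to\infty$, for each compact $K\subset X$.
\end{enumerate}
A \emph{weak attractor} is defined in the same way, with convergence in probability in (ii).
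\end{definition}

Since $A(\omega)$ is compact, both notions are independent of the choice of a compatible metric. The following condition will replace pullback continuity.

\begin{definition}\label{def:weak}
An RDS is \emph{weakly pullback continuous at $x\in X$} if, for each $\varepsilon>0$, the following holds almost surely: for every $t\ge0$ and every open set $V\supset H_t(C_\varepsilon(x))$,
\[
H_s(C_\varepsilon(x))\cap V\ne\emptyset\qquad\text{for all $s\ge0$ sufficiently close to $t$.}
\]
\end{definition}

The exceptional set may depend on $x$. The condition holds if $t\mapsto H_t(x)$ is almost surely continuous, because $x\in C_\varepsilon(x)$.

\section{Pullback attractor}\label{sec:pullback}

The first two lemmas need no continuity in time. The first is a version of \cite[Lemma 3.1]{SV}, and the selection argument is taken from there. We select the times along with the points, which makes pullback continuity unnecessary.

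\begin{lemma}\label{lem:uniform}
Let $A$ be the pullback attractor of an RDS. Almost surely, for every open $U\supset A(\omega)$ and every $x\in X$ there are an open neighborhood $N$ of $x$ and $T\ge0$ such that $H_t(N)\subset U$ for all $t\ge T$.
\end{lemma}

\begin{proof}
Let $E$ be the set of all $e=(j,(t_n),x_\infty,(x_n))\in\N\times\R_+^\N\times X\times X^\N$ with $t_n\ge n$ and $d(x_n,x_\infty)\le1/n$ for all $n$. It is closed in the product, hence Polish. The set
\[
M:=\{(\omega,e): d(\varphi_{t_n}(\theta_{-t_n}\omega,x_n),A(\omega))\ge1/j\text{ for all }n\in\N\}
\]
belongs to $\F\otimes\mathcal B(E)$. By the projection and selection theorems \cite[Theorems III.22 and III.23]{CV}, its projection $\Omega'$ to $\Omega$ lies in $\bar\F$, and there is an $\bar\F$-measurable map $e:\Omega'\to E$ with $(\omega,e(\omega))\in M$. If $A(\omega)$ is compact and the assertion fails at $\omega$, then $\omega\in\Omega'$. So it suffices to show that $\Omega'$ is a nullset.

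Suppose it is not. Finite Borel measures on $E$ are tight, so there is a compact $L\subset E$ with $e(\omega)\in L$ on a set of positive probability. The map $(e,n)\mapsto x_n$ is continuous on the compact space $L\times(\N\cup\{\infty\})$. Its image is a deterministic compact subset of $X$ which is not attracted when $e(\omega)\in L$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:return}
Let $A$ be the pullback attractor of an RDS. Almost surely, $H_n(A(\theta_{-n}\omega))=A(\omega)$ for all $n\in\N$, and some compact set $K=K(\omega)$ contains $A(\theta_{-n}\omega)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
The first claim is invariance. For $\gamma>0$ there is a compact $K$ with $\PP(A(\omega)\subset K)\ge1-\gamma$, see \cite[Proposition 2.15]{C02}. Each event $\{A(\theta_{-n}\omega)\subset K\}$ has probability at least $1-\gamma$. By Fatou's lemma, so does the event that infinitely many of them occur.
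\end{proof}

\begin{lemma}\label{lem:switch}
Let $Z$ be a union of components of $X$, and let $\varphi$ be weakly pullback continuous at each point of a dense subset of $Z$. Then the following holds almost surely. If $N$ is relatively open in $Z$, $I\subset\R_+$ is an interval, and $U_1,U_2\subset X$ are disjoint open sets with
\[
H_t(N)\subset U_1\cup U_2\qquad\text{for all }t\in I,
\]
then the sets $N\cap H_t^{-1}(U_i)$, $i=1,2$, do not depend on $t\in I$.
\end{lemma}

\begin{proof}
Choose a countable dense set $D\subset Z$ of points of weak pullback continuity. Fix $\omega$ such that the property in Definition \ref{def:weak} holds for all $x\in D$ and all rational $\varepsilon>0$.

Let $x\in D\cap N$ and take a rational $\varepsilon>0$ with $B(x,\varepsilon)\cap Z\subset N$. Since $Z$ is a union of components, $C_\varepsilon(x)\subset N$. For $t\in I$, the connected set $H_t(C_\varepsilon(x))$ therefore lies in exactly one set $U_{i(t)}$. Definition \ref{def:weak} with $V=U_{i(t)}$ shows that $i(\cdot)$ is locally constant, hence constant on $I$.

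Consequently, for $s,t\in I$ the set $N\cap H_s^{-1}(U_1)\cap H_t^{-1}(U_2)$ contains no point of $D$. It is relatively open in $Z$, so it is empty.
\end{proof}

\begin{theorem}\label{thm:components}
Let $A$ be the pullback attractor of an RDS $\varphi$ on a Polish space $X$.
\begin{enumerate}
\item[(i)] Suppose that $\varphi$ is weakly pullback continuous at each point of a dense set. Then, almost surely, $Y\mapsto Y\cap A(\omega)$ is a bijection from the clopen subsets of $X$ to the clopen subsets of $A(\omega)$. In particular, $A$ is almost surely connected if and only if $X$ is connected.
\item[(ii)] Suppose that $\varphi$ is weakly pullback continuous at every point. Then, almost surely, $Q\mapsto Q\cap A(\omega)$ is a bijection from the components of $X$ to the components of $A(\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega_0$ be a set of full measure on which $A(\omega)$ is compact and the conclusions of the three lemmas hold, the last one with $Z=X$. Fix $\omega\in\Omega_0$. We will use that
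\begin{equation}\label{eq:meets}
\text{a non-empty closed set $F$ with $H_t(F)\subset F$ for all $t\ge0$ meets $A(\omega)$.}
\end{equation}
Otherwise Lemma \ref{lem:uniform} would fail for $U=X\setminus F$. The decomposition in Step 2 is the one used in \cite[Theorem 3.1]{GS} and \cite[Theorem 3.4]{SV}.

\emph{Step 1: Injectivity in (i).}
Let $Y\subset X$ be clopen. Apply Lemma \ref{lem:switch} with $N=X$, $I=\R_+$, $U_1=Y$ and $U_2=X\setminus Y$. As $H_0$ is the identity, we obtain
\begin{equation}\label{eq:clopen}
H_t^{-1}(Y)=Y\qquad\text{for all }t\ge0.
\end{equation}
By \eqref{eq:meets}, every non-empty clopen set meets $A(\omega)$. Applied to the symmetric difference of two clopen sets, this gives injectivity.

\emph{Step 2: Decomposition of $X$.}
Let $A(\omega)=A_1\cup A_2$ with disjoint compact sets $A_i$, and choose disjoint open sets $U_i\supset A_i$. Put
\[
Y_i:=\{x\in X: H_t(x)\in U_i\text{ for all sufficiently large }t\}.
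\]
For $x\in X$, let $N$ and $T$ be given by Lemma \ref{lem:uniform} for $U=U_1\cup U_2$. By Lemma \ref{lem:switch},
\begin{equation}\label{eq:local}
N\cap Y_i=N\cap H_t^{-1}(U_i)\qquad\text{for all }t\ge T.
\end{equation}
Hence the disjoint sets $Y_1,Y_2$ are open and cover $X$.

\emph{Step 3: Surjectivity in (i).}
Take $K$ from Lemma \ref{lem:return} and cover it by finitely many sets $N$ as in \eqref{eq:local}. We find $n\in\N$ such that $A(\omega)\subset H_n(K)$ and $K\cap Y_i=K\cap H_n^{-1}(U_i)$ for $i=1,2$. Each $a\in A_i$ is then of the form $H_n(x)$ with $x\in K\cap Y_i$, and \eqref{eq:clopen} gives $a\in Y_i$. Thus $Y_i\cap A(\omega)=A_i$, which proves (i).

\emph{Step 4: Quasi-components.}
The quasi-component of a point is the intersection of all clopen sets containing it. The quasi-components are closed, partition the space, and are unions of components. In a compact metric space they coincide with the components.

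Let $Q$ be a quasi-component of $X$. The clopen sets containing $Q$ are closed under finite intersections, and each meets $A(\omega)$. By compactness there is a point $a\in Q\cap A(\omega)$. By (i), $Q\cap A(\omega)$ is the quasi-component of $a$ in $A(\omega)$, hence a component of $A(\omega)$. So (ii) holds with the quasi-components of $X$ in place of its components.

\emph{Step 5: Components.}
It remains to prove a deterministic fact: under the assumption of (ii), every quasi-component $Q$ of $X$ is connected. Suppose $Q=Q_1\cup Q_2$ with disjoint non-empty closed sets $Q_i$, and choose disjoint open sets $U_i\supset Q_i$. Pick one $\omega\in\Omega_0$ for which Lemma \ref{lem:switch} also holds with $Z=Q$. By \eqref{eq:clopen}, $H_t(Q)\subset Q$ for all $t$. The lemma with $N=Q$ and $I=\R_+$ then gives $H_t(Q_i)\subset Q_i$. By \eqref{eq:meets}, both sets $Q_i$ meet $A(\omega)$. But $Q\cap A(\omega)$ is connected by Step 4, a contradiction.
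\end{proof}

\section{White noise}\label{sec:white}

We now derive weak pullback continuity from the continuity of trajectories. In this section the next lemma is needed only when $K$ is a single point.

\begin{lemma}\label{lem:restart}
Let $\varphi$ be a white noise RDS and $K\subset X$ a non-empty compact set such that $(t,x)\mapsto\varphi_t(\omega,x)$ is almost surely continuous on $\R_+\times K$. Let $\varepsilon>0$ and $r_0\in\Q$. Almost surely, there are rational numbers $r_0<r_1<r_2<\dots$ tending to infinity such that
\begin{equation}\label{eq:restart}
d(\phi_{r_{k-1},u}(x),x)<\varepsilon\qquad\text{for all }k\in\N,\ u\in[r_{k-1},r_k],\ x\in K.
\end{equation}
\end{lemma}

\begin{proof}
Almost surely, $D_r(u):=\sup_{x\in K}d(\phi_{r,u}(x),x)$ is continuous in $u\ge r$ for all $r\in\Q$. Put
\[
\sigma(r):=(r+1)\wedge\inf\{u\ge r:D_r(u)\ge\varepsilon/2\},\qquad
\rho(r):=\inf\{u\ge r:D_r(u)\ge\varepsilon\}.
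\]
Then $r<\sigma(r)<\rho(r)\le\infty$ almost surely. Up to nullsets, $\sigma(r)$ is $\F_{\ge r}$-measurable and $\{\sigma(r)\le q\}\in\F_{\le q}$. The law of $\sigma(r)-r$ does not depend on $r$.

Fix $\gamma>0$. We define rational-valued random variables $r_k$ recursively. Once $r_{k-1}$ is defined, choose a deterministic $m_k\in\N$ so large that
\[
\PP\big(\rho(r_{k-1})-\sigma(r_{k-1})\le1/m_k\big)\le\gamma2^{-k},
\]
and set $r_k:=\lceil m_k\sigma(r_{k-1})\rceil/m_k$. With probability at least $1-\gamma$ we have $r_k<\rho(r_{k-1})$ for all $k$, which implies \eqref{eq:restart}.

We claim that $r_k\to\infty$ almost surely. Choose $h>0$ with $p:=\PP(\sigma(0)\ge h)>0$. For $r_0=q_0<q_1<\dots<q_k$ with $m_jq_j\in\Z$, the event
\[
\{r_1=q_1,\dots,r_k=q_k\}=\bigcap_{j=1}^k\{q_j-1/m_j<\sigma(q_{j-1})\le q_j\}
\]
lies in $\F_{\le q_k}$ up to a nullset. It is therefore independent of $\sigma(q_k)$. Hence
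\[
\PP(r_{k+1}-r_k\ge h\mid r_1,\dots,r_k)\ge p,
\]
and almost surely infinitely many increments are at least $h$. The assertion thus holds with probability at least $1-\gamma$, and $\gamma$ was arbitrary.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be the pullback attractor of an RDS $\varphi$ on a Polish space $X$. Assume one of the following.
\begin{enumerate}
\item[(a)] For each $x$, the map $t\mapsto\varphi_t(\theta_{-t}\omega,x)$ is almost surely continuous.
\item[(b)] $\varphi$ is a white noise RDS and, for each $x$, the map $t\mapsto\varphi_t(\omega,x)$ is almost surely continuous.
\item[(c)] All maps $\varphi_t(\omega,\cdot)$ are surjective and all maps $t\mapsto\varphi_t(\omega,x)$ are continuous.
\end{enumerate}
Then, almost surely, every component of $X$ contains exactly one component of $A(\omega)$. In particular, if $X$ is connected, then $A$ is almost surely connected. For this last conclusion it suffices to assume (a) or (b) for a dense set of points $x$.
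\end{theorem}

\begin{proof}
By Theorem \ref{thm:components} it is enough to verify weak pullback continuity at a given point $x$. In case (a) this was noted after Definition \ref{def:weak}. For the other cases fix $\varepsilon>0$.

\emph{Step 1: A sufficient condition.}
Let $t\ge0$. Suppose there are $r<-t$ and $y\in X$ such that
\begin{equation}\label{eq:link}
\phi_{r,u}(y)\in C_\varepsilon(x)\qquad\text{for all $u$ in a neighborhood of $-t$.}
\end{equation}
For all $s\ge0$ close to $t$, including $s=t$, we then have
\[
\phi_{r,0}(y)=H_s(\phi_{r,-s}(y))\in H_s(C_\varepsilon(x)).
\]
So $H_s(C_\varepsilon(x))$ meets $H_t(C_\varepsilon(x))$, and hence every set $V$ containing it. It remains to show that, almost surely, \eqref{eq:link} can be achieved for every $t\ge0$.

\emph{Step 2: Case (b).}
Almost surely, $u\mapsto\phi_{r,u}(x)$ is continuous for all $r\in\Q$, and Lemma \ref{lem:restart} holds with $K=\{x\}$ for all $r_0\in\Q$. Given $t$, take $r_0<-t$ and $k$ with $r_{k-1}<-t\le r_k$. By \eqref{eq:restart} and continuity, the path $u\mapsto\phi_{r_{k-1},u}(x)$ stays in $B(x,\varepsilon)$ on $[r_{k-1},q]$ for some $q>r_k$. It starts at $x$, so on this interval it stays in $C_\varepsilon(x)$. This is \eqref{eq:link} with $r=r_{k-1}$ and $y=x$.

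\emph{Step 3: Case (c).}
Put $r=-t-1$ and choose $y$ with $\phi_{r,-t}(y)=x$. The continuous path $u\mapsto\phi_{r,u}(y)$ passes through $x$ at time $-t$, which gives \eqref{eq:link}.
\end{proof}

\begin{remark}
Neither (a) nor (b) implies pullback continuity. Let $W^n$, $n\in\N$, be independent two-sided Brownian motions. Restrict to the shift invariant set of full measure on which $\sup_{n,t}|W^n_t|/(n+|t|)<\infty$ and $W^n_t/t\to0$ as $|t|\to\infty$ for each $n$. On $X=\ell^2$, let $\phi_{s,t}$ multiply the $n$-th coordinate by
\[
\exp\big(2^n(W^n_t-W^n_s)-2\cdot4^n(t-s)\big).
\]
These operators are bounded and $\|H_t\|\to0$ as $t\to\infty$, so $\{0\}$ is the pullback attractor. Since $\mathbb E\sup_{t\ge0}\exp(2(W^1_t-2t))=2$, Brownian scaling and dominated convergence give (a) and (b). On the other hand, $\|H_{4^{-n}}\|\ge\exp(\zeta_n-2)$ with the independent standard normal variables $\zeta_n=-2^nW^n_{-4^{-n}}$. By the uniform boundedness principle, for almost every $\omega$ there is an $x$ for which $t\mapsto H_t(x)$ is unbounded on $[0,1]$.
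\end{remark}

\section{Shape of the attractor}\label{sec:shape}

Write $[Y,P]$ for the set of homotopy classes of continuous maps from $Y$ to $P$. By an ANR we mean an absolute neighborhood retract for metric spaces. The inclusion of a closed set $F\subset X$ is a \emph{shape equivalence} if the restriction map $[X,P]\to[F,P]$ is bijective for every ANR $P$. It then induces isomorphisms of all \v Cech cohomology groups. We use two standard facts, see \cite[Chapter I]{MS}. A map $F\to P$ extends to a neighborhood of $F$, and two maps $X\to P$ which are homotopic on $F$ are homotopic on a neighborhood of $F$.

\begin{lemma}\label{lem:homotopy}
Let $A$ be the pullback attractor of an RDS $\varphi$. Assume that either
\begin{enumerate}
\item[(i)] $(t,x)\mapsto H_t(x)$ is almost surely continuous, or
\item[(ii)] $\varphi$ is a continuous white noise RDS and $X$ is locally compact.
\end{enumerate}
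Almost surely, there is a continuous map $G:\R_+\times X\to X$ with $G_n=H_n$ for all $n\in\N_0$ and with the following property. For every open $U\supset A(\omega)$ there is a continuous $\tau:X\to\R_+$ such that $G_t(x)\in U$ whenever $t\ge\tau(x)$.
\end{lemma}

\begin{proof}
In case (i) take $G=H$. In case (ii) choose compact sets $K_n\subset\operatorname{int}K_{n+1}$ with union $X$. For each $n\in\N$, apply Lemma \ref{lem:restart} with $K=K_n$, $\varepsilon=1/n$ and $r_0=-n$, and cut the sequence off at $-n+1$. This gives a finite partition $(r_k)$ of $[-n,-n+1]$ satisfying \eqref{eq:restart}. Put
\[
G_t:=H_{-r_k}\circ\phi_{r_{k-1},\,r_{k-1}+r_k+t}\qquad\text{for }-r_k\le t\le-r_{k-1}.
\]
At both endpoints $G_t=H_t$. So $G$ is well defined and continuous, and it agrees with $H$ at integer times.

The conclusion of Lemma \ref{lem:uniform} holds for $G$ as well. Indeed, in case (ii) suppose that $H_t(B(x,2\delta))\subset U$ for all large $t$, where $\delta$ is so small that $B(x,\delta)$ lies in some $K_m$. For $n\ge\max\{m,1/\delta\}$, the inner map in the definition of $G_t$ sends $B(x,\delta)$ into $B(x,2\delta)$. Hence $G_t(B(x,\delta))\subset U$ for all large $t$.

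In both cases we obtain an open cover $(N_j)$ of $X$ and numbers $T_j\ge0$ with $G_t(N_j)\subset U$ for $t\ge T_j$. Take a locally finite partition of unity $(\chi_j)$ subordinate to it and set $\tau:=\sum_jT_j\chi_j$. For every $x$ there is a $j$ with $x\in N_j$ and $T_j\le\tau(x)$.
\end{proof}

\begin{theorem}\label{thm:shape}
Under the assumptions of Lemma \ref{lem:homotopy}, almost surely the restriction map $[X,P]\to[A(\omega),P]$ is injective for every ANR $P$. If, in addition, $\varphi_1(\omega,\cdot)$ is almost surely injective on $A(\omega)$, then the inclusion $A(\omega)\subset X$ is almost surely a shape equivalence.
\end{theorem}

\begin{proof}
As in the deterministic case \cite{KR,G}, we deform $X$ into neighborhoods of the attractor. For open $U\supset A(\omega)$, let $\tau$ be as in Lemma \ref{lem:homotopy} and put $R(x):=G_{\tau(x)}(x)$. Then $R$ maps $X$ into $U$, and it is homotopic in $X$ to the identity.

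\emph{Step 1: Injectivity.}
If $f,g:X\to P$ are homotopic on $A(\omega)$, they are homotopic on some open $U\supset A(\omega)$. With the corresponding $R$ we get $f\simeq f\circ R\simeq g\circ R\simeq g$.

\emph{Step 2: Surjectivity.}
Here the deterministic argument does not apply, because $G_t$ need not map $A(\omega)$ into itself. Let $f:A(\omega)\to P$ be continuous, extend it to $\tilde f:U\to P$, and put $F:=\tilde f\circ R$. By Lemma \ref{lem:return} there are a compact set $K$ and an integer $n\ge\max_K\tau$ with $A':=A(\theta_{-n}\omega)\subset K$. By the additional assumption, $h:=H_n|_{A'}$ is a homeomorphism onto $A(\omega)$, outside a nullset which does not depend on $n$.

The maps $x\mapsto G_{(1-\lambda)\tau(x)+\lambda n}(x)$, $\lambda\in[0,1]$, form a homotopy in $U$ from $R|_{A'}$ to $h$. Hence $F|_{A'}\simeq f\circ h$. Since $H_n$ is homotopic to the identity of $X$, we also have $F|_{A'}\simeq F\circ h$. Composing with $h^{-1}$ yields $F|_{A(\omega)}\simeq f$.
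\end{proof}

\begin{remark}
Injectivity on the attractor cannot be omitted. On the closed unit disc $X$ consider the continuous semiflows
\[
\alpha_t(x,y)=\big(\min\{x+t,\sqrt{1-y^2}\},y\big),\qquad
\beta_t(re^{i\vartheta})=r\exp\big(i\operatorname{sgn}(\vartheta)\min\{e^t|\vartheta|,\pi\}\big),
\]
where $|\vartheta|\le\pi$. Run them alternately for two units of time each, with a uniformly distributed time shift. This is a jointly continuous RDS. The map $\alpha_2$ sends both the disc and the unit circle onto the right half circle, and $\beta_t$ sends this half circle onto the full circle for $t\ge\log2$. Thus $H_t(X)$ is the same set for all $t\ge6$, and this set is the pullback attractor. With positive probability it is a circle, although $X$ is contractible.

We do not know whether local compactness can be omitted in case (ii) of Theorem \ref{thm:shape}.
\end{remark}

\section{Disconnected pullback attractor}\label{sec:dependent}

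For every $\delta>0$ we construct a continuous RDS on a closed connected subset of $\R^2$ such that $\F_{\le0}$ and $\F_{\ge\delta}$ are independent and a set of two points is the pullback attractor, even for bounded sets. So independence cannot be dropped from Theorem \ref{thm:main}(b), nor surjectivity from (c). For $\delta=0$ the construction gives a white noise RDS with the same attractor, each of whose trajectories has at most one jump.

\begin{example}\label{ex:pullback}
\emph{Step 1: The state space.}
For $n\in\N\cup\{\infty\}$ and $y\in[0,1]$ let $p(n,y):=(y,y/n)$, where $y/\infty=0$. These points form the closed infinite broom $\bar X$, a compact union of segments which meet at $b:=(0,0)$. Put
\[
a:=(1,0),\qquad X:=\bar X\setminus\{(1/2,0)\}.
\]
The union of the segments with $n<\infty$ is connected and dense, so $X$ is connected. An inversion centered at $(1/2,0)$ maps $X$ homeomorphically onto a closed subset of $\R^2$. We use the Euclidean metric of this image. It is complete, and bounded sets are relatively compact.

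\emph{Step 2: The flow.}
Let $\Pi_n$, $n\in\N$, be independent Poisson point processes on $\R$ with intensities $2^{-n}$, and let $\theta$ be the time shift. We restrict to the invariant set of full measure on which $\bigcup_n\Pi_n\times\{n\}$ has finitely many points in each bounded time interval and each $\Pi_n$ is unbounded in both directions. Put
\[
\tau_n(s):=\min\big(\Pi_n\cap(s,\infty)\big),\qquad
\lambda_n(t):=\Big(\frac1{\tau_n(t)-t}-\frac1\delta\Big)^+,
\]
with $\lambda_n:=0$ if $\delta=0$. Let $v(y):=y(1-y)(2y-1)$ and let $S_t$ be the flow of $\dot y=v(y)$ on $[0,1]$. It fixes $0$, $1/2$ and $1$. As $t\to\infty$, it converges locally uniformly to $0$ on $[0,1/2)$ and to $1$ on $(1/2,1]$.

For $n\in\N$ and $s\le t<\tau_n(s)$, let $g^n_{s,t}(y)$ be the solution of
\[
\dot z=v(z)-\lambda_n(t)z,\qquad z(s)=y,
\]
which stays in $[0,1]$. For $t\ge\tau_n(s)$ put $g^n_{s,t}(y):=0$. Finally, let $g^\infty_{s,t}:=S_{t-s}$. Since $0$ is fixed by all these maps, $g^n_{t,u}\circ g^n_{s,t}=g^n_{s,u}$, and
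\[
\phi_{s,t}(p(n,y)):=p(n,g^n_{s,t}(y))
\]
is well defined. It maps $X$ into itself, fixes $a$ and $b$, and is compatible with the time shift. It depends only on the Poisson points in $(s,t+\delta]$, so $\F_{\le0}$ and $\F_{\ge\delta}$ are independent.

\emph{Step 3: Continuity.}
Fix $s<T$. For all but finitely many $n$, $\Pi_n$ has no point in $(s,T+\delta]$, and then $g^n_{s,t}=S_{t-s}$ for $t\in[s,T]$. Hence continuity in $x$, or in $(t,x)$, only has to be checked on each of the finitely many remaining segments. Each $g^n_{s,t}$ is continuous, so $\varphi_t:=\phi_{0,t}$ is an RDS. If $\delta>0$, then $v(z)\le z$ gives
\[
\sup_{y\in[0,1]}g^n_{s,t}(y)\le\exp\Big(t-s-\int_s^t\lambda_n(u)\,\mathrm du\Big)\longrightarrow0
\qquad\text{as }t\uparrow\tau_n(s).
\]
So $(t,y)\mapsto g^n_{s,t}(y)$ is continuous, and the RDS is continuous. If $\delta=0$, a trajectory started on the $n$-th segment at time $s$ can jump only at time $\tau_n(s)$.

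\emph{Step 4: The attractor.}
Fix $\omega$. For $s<0$ let $J_s$ be the set of $n\in\N$ such that $\Pi_n$ meets $(s,0]$. These sets increase to $\N$ as $s\to-\infty$. Let $s$ be so negative that $J_s$ contains the finitely many $n$ for which $\Pi_n$ meets $(0,\delta]$. Then
\[
g^n_{s,0}=0\quad\text{for }n\in J_s,\qquad g^n_{s,0}=S_{-s}\quad\text{for }n\notin J_s.
\]
Let $K\subset X$ be compact. It avoids a neighborhood of $(1/2,0)$ in $\bar X$. So there are $n_0$ and $c>0$ such that $|y-1/2|\ge c$ whenever $p(n,y)\in K$ and $n>n_0$. Once $J_s\supset\{1,\dots,n_0\}$, each point of $\phi_{s,0}(K)$ is either $b$ or of the form $p(n,S_{-s}(y))$ with $n\notin J_s$ and $|y-1/2|\ge c$. As $s\to-\infty$, the smallest such $n$ tends to infinity, and $S_{-s}(y)$ approaches $\{0,1\}$ uniformly in such $y$. Therefore $\{a,b\}$ attracts $K$. It is the pullback attractor, and by Step 1 it attracts every bounded set.
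\end{example}

\begin{remark}
Path-connectedness of the state space does not help. In \cite[Example 4.1]{SV} one finds a path-connected Polish space $X_0$, independent identically distributed variables $\xi_m$ with values in $\N$, and for each $k\in\N$ bijections $f^k_{s,t}$ of $X_0$, $0\le s\le t\le1$, with the following properties. They satisfy $f^k_{t,u}\circ f^k_{s,t}=f^k_{s,u}$, they are jointly continuous in $(s,t,x)$, and the discrete-time RDS generated by the maps $f^{\xi_m}_{0,1}$ has an almost surely disconnected pullback attractor $A_0$.

On $X_0\times\R_+$, let a phase of type $k$ consist of three stages of length one. In the time of the stage, $0\le s\le t\le1$ with $s<1$, they send $(x,y)$ to
\[
\Big(x,\,k+\frac{1-t}{1-s}(y-k)\Big),\qquad
\big(f^k_{cs,ct}(x),\,y\big),\qquad
\Big(x,\,\frac{1-t}{1-s}\,y\Big),
\]
respectively, where $c=(1-|y-k|)^+$. Concatenating phases of types $\xi_m$, with a uniform time shift, gives a continuous RDS. A complete phase sends $(x,y)$ to $(f^k_{0,1}(x),0)$. A compact set $K\times[0,h]$, started at any time during a phase of type $k$, ends that phase in $(f^k_{0,1}(K)\cup K')\times\{0\}$. Here
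\[
K':=\{f^j_{s,t}(x):x\in K,\ j\le h+1,\ 0\le s\le t\le1\}
\]
is compact and independent of $k$. Both $K$ and $K'$ are attracted by $A_0$ in discrete time. So the pullback attractor exists and is the image of $A_0\times\{0\}$ under the elapsed part of the current phase. That map is continuous and injective on $X_0\times\{0\}$. Hence the attractor is almost surely disconnected.
\end{remark}

\section{Weak attractor}\label{sec:weak}

It remains to show that Theorem \ref{thm:main}(b) does not extend to weak attractors. The following white noise RDS is jointly continuous, its state space is connected, and its weak attractor consists of two points.

\begin{example}
\emph{Step 1: The state space.}
Let $a:=(1,0)$, $b:=(0,0)$ and
\[
p(n,y):=\frac1{1+e^y}\Big(1,\frac1n\Big),\qquad
X:=\{a,b\}\cup\{p(n,y):n\in\N,\ y\ge-n\}.
\]
The set $X\setminus\{a\}$ is a union of segments through $b$ and has $a$ in its closure, so $X$ is connected. It arises from its closure in $\R^2$ by removing $(0,1)\times\{0\}$. Hence it is a $G_\delta$ set and admits a complete compatible metric.

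Call $\{p(n,y):y\ge-n\}$ the $n$-th branch. Each branch is open in $X$. The coordinate $y$ extends to a continuous map $X\to[-\infty,\infty]$ with value $-\infty$ at $a$ and $\infty$ at $b$. A sequence converges to $b$ if and only if $y\to\infty$. It converges to $a$ if and only if $y\to-\infty$, since this forces $n\to\infty$.

\emph{Step 2: The flow.}
Let $W$ be a two-sided Brownian motion on the canonical space of continuous paths of sublinear growth, with the Wiener shift. The process $\eta_t:=\int_t^\infty e^{t-u}(W_u-W_t)\,\mathrm du$ is a stationary Ornstein--Uhlenbeck process with covariance $e^{-|t|}/2$. The equation $\mathrm dY=Y\,\mathrm dt+\mathrm dW$ generates the flow
\[
\psi_{s,t}(y)=e^{t-s}y+\int_s^te^{t-u}\,\mathrm dW_u=e^{t-s}(y+\eta_s)-\eta_t .
\]
On the $n$-th branch we reflect this flow at $-n$ in the manner of Skorokhod:
\[
\psi^n_{s,t}(y):=\max\{\psi_{s,t}(y),R^n_{s,t}\},\qquad
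R^n_{s,t}:=\max_{s\le r\le t}\psi_{r,t}(-n)\ge-n.
\]
The maps $\psi_{t,u}$ are increasing, so $\psi^n_{t,u}\circ\psi^n_{s,t}=\psi^n_{s,u}$. Let $\phi_{s,t}$ fix $a$ and $b$ and send $p(n,y)$ to $p(n,\psi^n_{s,t}(y))$. Joint continuity on each branch is clear. At $a$ and $b$ it follows from
\[
\psi_{s,t}(y)\le\psi^n_{s,t}(y)\le\max_{s\le r\le t}\psi_{r,t}(y)\qquad(y\ge-n),
\]
because both bounds are independent of $n$ and tend to $\pm\infty$ as $y\to\pm\infty$, locally uniformly in $(s,t)$. Moreover, $\phi_{s,t}$ depends only on the increments of $W$ in $[s,t]$. We have defined a jointly continuous white noise RDS.

\emph{Step 3: The running maximum stays away from the integers.}
Let $M_t:=\max_{0\le u\le t}\eta_{-u}$. We claim that
\begin{equation}\label{eq:anti}
\PP\big(\operatorname{dist}(M_t,\Z)<t^{-2}\big)\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}
We can write $\eta_{-u}=e^{-u}\eta_0+V_u$ with a process $V$ independent of $\eta_0$. Let $\ell\le1$. Given $V$, the variable $M_\ell$ is an increasing function of $\eta_0$ whose difference quotients lie in $[e^{-1},1]$. The values of $\eta_0$ for which $M_\ell\in\Z$ are therefore at least $1$ apart, and $\operatorname{dist}(M_\ell,\Z)<\varepsilon$ forces $\eta_0$ to be within $e\varepsilon$ of one of them. The sum of the Gaussian density of $\eta_0$ over a $1$-separated set is bounded by a constant. So $\PP(\operatorname{dist}(M_\ell,\Z)<\varepsilon)\le C\varepsilon$ with an absolute constant $C$.

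Now divide $[0,t]$ into $\lceil t\rceil$ intervals of equal length. As $M_t$ is the maximum over one of them, stationarity bounds the probability in \eqref{eq:anti} by $C\lceil t\rceil t^{-2}$.

\emph{Step 4: The tips of the branches.}
We show that, in probability as $t\to\infty$,
\begin{equation}\label{eq:tips}
\inf_{n\in\N}|R^n_{-t,0}|\longrightarrow\infty,\qquad\text{and}\qquad
R^n_{-t,0}\longrightarrow\infty\quad\text{for each fixed }n.
\end{equation}
It suffices to prove this for
\[
Z^n_t:=R^n_{-t,0}+\eta_0=\max_{0\le u\le t}e^u(\eta_{-u}-n).
\]
It is classical that $M_t/\sqrt{\log t}\to1$ in probability, see \cite[Chapter 12]{LLR}. With $L:=3\log t$ it follows that $M_t-M_L\to\infty$ in probability. By \eqref{eq:anti}, the event that $M_t>M_L$ and $\operatorname{dist}(M_t,\Z)\ge t^{-2}$ has probability tending to one. On this event there are two cases.

If $n<M_t$, then $Z^n_t\ge e^Lt^{-2}=t$, because $M_t$ is attained at some $u>L$. If $n>M_t$, then the terms with $u\ge L$ in the definition of $Z^n_t$ are at most $-t$, and those with $u\le L$ are at most $M_L-M_t$. Thus $|Z^n_t|\ge\min\{t,M_t-M_L\}$ for all $n$. For fixed $n$, the first case occurs with probability tending to one. This proves \eqref{eq:tips}.

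\emph{Step 5: The attractor.}
Let $K\subset X$ be compact and $c>0$. The compact set $K\cap\{|y|\le c+1\}$ is covered by the branches, hence by those with $n\le n_0$ for some $n_0$. On these branches,
\[
\psi^n_{-t,0}(y)\ge\min_{m\le n_0}R^m_{-t,0}.
\]
If $p(n,y)\in K$ with $n>n_0$, then $|y|>c+1$. On the event $\{|\eta_{-t}|\le c\}$ this gives
\[
|\psi^n_{-t,0}(y)|\ge\min\Big\{e^t-|\eta_0|,\ \inf_{m\in\N}|R^m_{-t,0}|\Big\}.
\]
By \eqref{eq:tips}, both lower bounds tend to infinity in probability. In view of Step 1, every open $U\supset\{a,b\}$ satisfies
\[
\limsup_{t\to\infty}\PP\big(H_t(K)\not\subset U\big)\le\PP(|\eta_0|>c).
\]
Since $c$ is arbitrary, the invariant set $\{a,b\}$ is the weak attractor.
\end{example}

\end{document}
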